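# Special local Moufang sets and Jordan rings: removing the linearity hypotheses

Claude

*Autonomous unpublished manuscript*

**Abstract.** De Medts and Rijcken characterized the local Moufang sets of local Jordan pairs, assuming that 6 is invertible, that the Hua maps satisfy a bilinearity condition, and that a further identity holds. We remove the further identity and the restriction on the prime 3. We then show that the bilinearity condition is automatic in several broad cases. This classifies the finite special local Moufang sets with abelian root groups of odd order and proper quotient. In characteristic different from 2, it also proves the Jordan conjecture for Moufang sets that are algebraic over their centroid, and for Moufang sets at infinity of arbitrary real trees.

## 1. Introduction

A *local Moufang set* 𝕄 consists of a set $X$, an equivalence relation $\sim$ with at least three classes, and groups $U_x\le \mathrm{Sym}(X,\sim)$ for $x\in X$, subject to the following axioms [R, §2.1].

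- $U_x$ fixes $x$ and is regular on the points not equivalent to $x$.
- The group induced by $U_x$ on $X/{\sim}$ depends only on the class of $x$, and is regular on the other classes.
- $U_x^g=U_{xg}$ for all $g\in G=\langle U_y: y\in X\rangle$.

The classes form a Moufang set $\overline{\mathbb M}$, the *quotient*. Moufang sets are the case where $\sim$ is equality.

Fix $0\nsim\infty$. The points not equivalent to $\infty$ form a group $V\cong U_\infty$, and the class of $0$ is a subgroup $\mathfrak m$. The elements of $V^\times=V\setminus\mathfrak m$ are the *units*. Each unit $x$ has a μ-map $\mu_x\in G$ interchanging $0$ and $\infty$. Fix a unit $e$ and put $\tau=\mu_e$. Our standing hypothesis is:

> **(S)** The root groups are abelian, 𝕄 is special (that is, $(-x)\tau=-(x\tau)$ for units $x$), and $2x$ is a unit whenever $x$ is.

By Segev's theorem [S], (S) holds for every proper Moufang set whose root groups are abelian and have no elements of order 2.

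Let $Q_x\in\mathrm{Aut}(V)$ be the Hua map $y\mapsto y\tau\mu_x$, and let $H=\langle Q_x: x\in V^\times\rangle$. Every local Jordan ring $J$ containing $\frac12$ gives a local Moufang set $\mathbb M(J)$ satisfying (S), by [R, §7.1] applied to the pair $(J,J)$. We call 𝕄 *Jordan* if it is isomorphic to some $\mathbb M(J)$.

### Previous results

The main characterization theorem of Rijcken's thesis ([R, §7.3], joint with De Medts [DR2]) says that 𝕄 is Jordan if it satisfies (S) and three more hypotheses:

1. $3x$ is a unit for every unit $x$;
2. condition (J4), which requires $Q_{x+y}-Q_x-Q_y$ to extend to a biadditive map;
3. an identity $(*)$ prescribing the action of $U_\infty$ on the class of $\infty$.

The characterization of $\mathrm{PSL}_2$ over local rings ([R, §6.2], [DR1]) needs a similar identity $(\star)$. The thesis leaves open whether $(*)$ and $(\star)$ are needed [R, §7.3, §A.1].

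For Moufang sets, removing (J4) is the main open conjecture on abelian root groups: every proper Moufang set with abelian root groups should come from a quadratic Jordan division algebra. Biadditivity is known to suffice [DW, DS], as do certain weaker linearity conditions (see [G, §1]). The conjecture is known for finite Moufang sets and for abelian Hua groups. The strongest further cases that I know are the following.

- **Grüninger [G]** proves it, in characteristic not 2, when $V$ is finite-dimensional over a subfield of $\mathrm{End}_H(V)$ that contains infinitely many $\lambda$ satisfying $Q_{\lambda x}=\lambda^2Q_x$. He also treats characteristic 2 under extra hypotheses.
- **Caprace–De Medts [CD] and Caprace–Grüninger [CG]** prove it, in every characteristic, when $X$ is the full boundary of a locally finite tree and the root groups are closed.

### New results

Throughout, 𝕄 satisfies (S).

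**Theorem A.** *𝕄 is Jordan if and only if, for each unit $a$, the map $b\mapsto Q_{a+b}-Q_a-Q_b$ (defined when $b$ and $a+b$ are units) extends to an additive map on $V$. If the Hua subgroup is abelian, then 𝕄 is the projective local Moufang set of a commutative local ring.*

Thus hypothesis 1, $(*)$ and $(\star)$ are all superfluous. The remaining theorems assume no linearity at all.

For a Moufang set we call $\Lambda=\mathrm{End}_H(V)$ the *centroid*. It is a field (Lemma 5.1). Put $Q_0=0$, and define powers by $x^0=e$, $x^1=x$, $x^{j+2}=Q_xx^j$. The Moufang set is *algebraic* over a subfield $F\subseteq\Lambda$ if the powers of each element are linearly dependent over $F$.

**Theorem B.** *A Moufang set that is algebraic over its centroid is Jordan. In particular, this holds if $\dim_\Lambda V$ is finite, or if $\dim_\Lambda V<|\Lambda|$.*

In characteristic not 2 this contains Grüninger's theorem. It needs neither finite dimension nor an infinite field.

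Call 𝕄 *residually nilpotent* if there are $H$-invariant subgroups $\mathfrak m=\mathfrak m_1\supseteq\mathfrak m_2\supseteq\cdots$ with intersection $0$ such that
$$m\gamma\in m+\mathfrak m_{i+1}\qquad(m\in\mathfrak m_i,\ \gamma\in U_0).$$
A *ring of scalars* is a commutative subring $k\subseteq\mathrm{End}_H(V)$ that contains $\frac12$, preserves every $\mathfrak m_i$, and induces a field $F$ on $\overline V=V/\mathfrak m$.

**Theorem C.** *Suppose $|\overline V|>3$ (equivalently, $\overline{\mathbb M}$ is proper).*

1. *If 𝕄 is residually nilpotent and $\overline{\mathbb M}$ is algebraic over the field induced by a ring of scalars, then 𝕄 is Jordan.*
2. *If 𝕄 is finite, then 𝕄 is Jordan.*

**Theorem D.**

1. *If 𝕄 is residually nilpotent and $\mathfrak m\neq0$, then $\overline{\mathbb M}$ is Jordan.*
2. *Let 𝕄 be a Moufang set. Suppose there are a constant $C$ and an even function $|\cdot|:V\to\mathbb R_{\ge0}$, vanishing exactly at $0$, with*
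$$|x+y|\le C(|x|+|y|),\qquad |Q_xy|\le C|x|^2|y|,\qquad \inf_{x\ne0}|x|=0 .$$
*Then 𝕄 is Jordan.*
3. *Let 𝕄 be a Moufang set. Suppose $G$ acts isometrically on a real tree without a global fixed point, and $X$ is equivariantly identified with a set of ends. Then 𝕄 is Jordan.*

Part 3 does not require the tree to be locally finite, the root groups to be closed, or $X$ to be the full boundary.

We do not settle the general conjecture, and we do not treat characteristic 2.

## 2. Basic identities and reconstruction

Permutations of $X$ act on the right, and endomorphisms of $V$ act on the left. Let $\alpha_v\in U_\infty$ be translation by $v$, and put $\gamma_v=\tau\alpha_{-v}\tau\in U_0$. On $V$, the relation $\sim$ is congruence modulo $\mathfrak m$.

By (S), $\overline V$ has no 2-torsion. So there are at least four classes, and for units $x,y$ at least one of $x\pm y$ is a unit. We use the following facts from [R, §§2.2, 5.1, 5.2], where $x,y$ are units.

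- $V$ is uniquely 2-divisible, $Q_x$ is additive, and $Q_{2x}=4Q_x$.
- $\mu_x=\mu_{-x}=\mu_x^{-1}=\alpha_x\gamma_{x\tau}\alpha_x$.
- $x\mu_x=-x$, $\;(-y)\mu_x=-(y\mu_x)$, and $\mu_{y\mu_x}=\mu_x\mu_y\mu_x$.
- If $x+y$ is a unit, then $x\mu_{x+y}=x\mu_y-x-2y$ and $\mu_x\mu_{x+y}\mu_y=\mu_{(x\tau+y\tau)\tau}$.

Define $x^{-1}=-(x\tau)$. Inversion is an odd involution of $V^\times$ that preserves $\sim$. The facts above translate into
$$Q_e=1,\quad Q_{-x}=Q_x,\quad Q_{x^{-1}}=Q_x^{-1},\quad Q_xx^{-1}=x,\quad Q_{Q_xy}=Q_xQ_yQ_x, \tag{1}$$
and, when $x,y,x+y$ are units,
$$Q_{x+y}y^{-1}=Q_xy^{-1}+2x+y, \tag{2}$$
$$Q_xQ_{x^{-1}+y^{-1}}Q_y=Q_{x+y}. \tag{3}$$
In particular $(2x)^{-1}=\frac12x^{-1}$ and $(Q_xy)^{-1}=Q_x^{-1}y^{-1}$. Since $Q_{2e}=4$, every $H$-invariant subgroup is uniquely 2-divisible.

The formula for $\mu_{-u}$ gives $\gamma_{u^{-1}}=\alpha_u\mu_u\alpha_u$. Hence, for $v\in V$ with $u$ and $u+v$ units,
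$$(u+v)^{-1}=u^{-1}-Q_u^{-1}(v\gamma_{u^{-1}}). \tag{4}$$
If $v$ is also a unit, then $v\gamma_{u^{-1}}=(v^{-1}+u^{-1})^{-1}$.

For units $x,y,x+y$, put $w=x+Q_xy^{-1}=Q_x(x^{-1}+y^{-1})$. Then (1), (3) and (4) give Hua's identity in the form
$$w^{-1}=x^{-1}-(x+y)^{-1},\qquad Q_w=Q_{x+y}Q_y^{-1}Q_x=Q_xQ_y^{-1}Q_{x+y}. \tag{5}$$
Replacing $y$ by $-y$ when necessary, we see that (5) expresses $Q_xb$, for all units $x,b$, in terms of addition and inversion.

Finally, for any unit $c$, the set $V^\times\setminus(c+\mathfrak m)$ generates $V$, because it contains $-c+\mathfrak m$.

**Lemma 2.1.** *Let 𝕄 and $\mathbb M'$ satisfy (S). A group isomorphism $\varphi:V\to V'$ that maps $\mathfrak m$ onto $\mathfrak m'$ and commutes with inversion extends to an isomorphism $\mathbb M\to\mathbb M'$.*

*Proof.* We have $X=V\sqcup\mathfrak m\tau$. Extend $\varphi$ by $\varphi(m\tau)=\varphi(m)\tau'$. This bijection preserves $\sim$ and intertwines $\tau$ with $\tau'$. By (5), it intertwines $Q_x$ with $Q'_{\varphi(x)}$.

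Let $u$ be a unit. Clearly $\varphi$ intertwines $\alpha_u$ with $\alpha'_{\varphi(u)}$ on $V$. For $m\in\mathfrak m$ we have $m\tau\alpha_u=m\gamma_{-u}\tau$, and (4) expresses $m\gamma_{-u}\in\mathfrak m$ in terms of addition, inversion and $Q$. So the intertwining holds on all of $X$.

Units generate $V$, so $\varphi$ carries $U_\infty$ to $U'_\infty$. Every root group is conjugate to $U_\infty$ under $G=\langle U_\infty,\tau\rangle$, which finishes the proof. ∎

## 3. Quadratic modules and Theorem A

Let $A$ be a uniquely 2-divisible abelian group. Call $R:V^\times\to A$ *quadratic* if $R_x=\frac12R_{x,x}$ for some symmetric biadditive map $(x,y)\mapsto R_{x,y}$ on $V$. We then extend $R$ to $V$ by the same formula.

We use the Jordan–von Neumann criterion: a map $f:V\to A$ is quadratic if it satisfies the parallelogram law $f(x+y)+f(x-y)=2f(x)+2f(y)$.

**Lemma 3.1.** *Let $R:V^\times\to A$ be even. Suppose that for each unit $a$ there is an additive map $\beta_a:V\to A$ with $\beta_a(b)=R_{a+b}-R_a-R_b$ whenever $b$ and $a+b$ are units. Then $R$ is quadratic.*

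*Proof.* For units $a,b$ we have $\beta_a(b)=\beta_b(a)$. This is clear if $a+b$ is a unit. Otherwise both sides equal $-(R_{a-b}-R_a-R_b)$.

Write $x=\sum a_i$ as a sum of units and put $\beta(x,y)=\sum\beta_{a_i}(y)$. For a unit $y$ this equals $\beta_y(x)$. So $\beta$ is well defined, biadditive and symmetric.

For a unit $x$ we have $\beta(x,x)=R_{2x}-2R_x$ and $-2\beta(x,x)=\beta(2x,-x)=-R_{2x}$. Hence $\beta(x,x)=2R_x$. ∎

**Lemma 3.2.** *Let $W$ be a uniquely 2-divisible $H$-module, and let $R_x\in\mathrm{End}(W)$ be the action of $Q_x$. Suppose $R$ is quadratic. For a unit $z$, define the additive map $D_z(x)=R_{x,z^{-1}}R_z$ on $V$. Then for all units $x,b,z$,*
$$D_z(x)=R_xR_{x^{-1},z}, \tag{6}$$
$$D_z(Q_xb)=D_b(x)D_z(x)-R_xR_{b,z}. \tag{7}$$

*Proof.* Expanding (3) gives $R_xR_{x^{-1},y^{-1}}R_y=R_{x,y}$ when $x+y$ is a unit. Both sides are odd in $y$, so this holds for all units $x,y$. This is (6).

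Both sides of (7) are even in $x$, so we may assume that $s=x+y$ is a unit, where $y=b^{-1}$. For $w=x+Q_xb$, (5) and (6) give
$$\begin{aligned}D_z(w)&=R_wR_{x^{-1},z}-R_wR_{s^{-1},z}=R_sR_bD_z(x)-R_xR_bD_z(s)\\&=(R_s-R_x)R_bD_z(x)-R_xR_bD_z(y)\\&=(1+D_b(x))D_z(x)-R_xR_{b,z}.\end{aligned}$$
Subtract $D_z(x)$ from both sides. ∎

**Proof of Theorem A.** In $\mathbb M(J)$ we have $V=(J,+)$, the units are the invertible elements, inversion is Jordan inversion, and $Q$ is the quadratic operator of $J$ [R, §7.1]. The group $G$ is transitive on the choices of $(0,\infty)$, and changing $e$ multiplies every $Q_x$ by one fixed operator. So the condition is necessary.

Conversely, assume the condition. Then $Q$ is quadratic by Lemma 3.1. Put $T_x=Q_{x,e}$ and $x^2=Q_xe$. By (2) and additivity,
$$Q_{u,y}u^{-1}=2y\qquad(u\in V^\times,\ y\in V).$$
In particular $T_ye=2y$ and $T_uu^{-1}=2e$.

Apply Lemma 3.2 to $W=V$. For a unit $x$, the first line of its proof gives $T_x=Q_xT_{x^{-1}}=T_{x^{-1}}Q_x$. Together with (7) for $b=z=e$, this yields
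$$[T_x,Q_x]=0,\qquad T_{x^2}=T_x^2-2Q_x. \tag{8}$$
Both identities are invariant under $x\mapsto x+e$, because
$$T_{x+e}=T_x+2,\qquad Q_{x+e}=Q_x+T_x+1,\qquad (x+e)^2=x^2+2x+e.$$
Hence (8) holds for all $x\in V$. Applying its second identity to $e$ gives $T_xx=2x^2$, so $T_xy+T_yx=2Q_{x,y}e$.

We now linearize the commutation relation, as in [DS, Theorem 5.11]. Substituting $x\pm y$ and subtracting gives $[T_y,Q_x]+[T_x,Q_{x,y}]=0$. For a unit $x$, apply this to $x^{-1}$:
$$Q_xT_yx^{-1}=T_yx+2T_xy-2Q_{x,y}e=T_xy=Q_xT_{x^{-1}}y .$$
Thus $T_yu=T_uy$ for all units $u$, and hence for all $u\in V$.

The product $x\cdot y=\frac12T_xy$ is therefore commutative with identity $e$. By (8), $[T_x,T_{x^2}]=0$. So the product defines a Jordan ring $J$, whose quadratic operator is $\frac12(T_x^2-T_{x^2})=Q_x$. Every unit $x$ is invertible in $J$, with inverse $Q_x^{-1}x=x^{-1}$.

Each $T_x$ is an integer combination of elements of $H$, so $\mathfrak m$ is a proper ideal. Hence $J$ is local with radical $\mathfrak m$, and Lemma 2.1 gives $\mathbb M\cong\mathbb M(J)$.

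Finally, suppose the Hua subgroup is abelian. Without using $(\star)$, it is shown in [R, §6.2] that $(V,+)$ is the additive group of a commutative local ring with maximal ideal $\mathfrak m$, in which 2 is invertible and a unit $x$ has inverse $(-x)\tau$. The projective local Moufang set of this ring has the same group, units and inversion. Apply Lemma 2.1. ∎

## 4. Tangent modules and Theorem D

The next proposition shows that quadraticity can be tested on any nonzero module.

**Proposition 4.1.** *If $W\neq0$ in Lemma 3.2, then $\overline{\mathbb M}$ is Jordan.*

*Proof.* Consider the additive map $\delta(x)=(D_z(x))_{z\in V^\times}$. For a unit $u$ we have $D_{u^{-1}}(u)=2\neq0$, so $\ker\delta\subseteq\mathfrak m$. By (7), $x\mapsto\delta(Q_xb)$ is quadratic for each unit $b$. Therefore
$$(Q_{x+y}+Q_{x-y}-2Q_x-2Q_y)b\in\mathfrak m$$
whenever $x,y,x\pm y$ are units.

So the Hua maps of $\overline{\mathbb M}$, with $Q_0=0$, satisfy the parallelogram law. The degenerate cases follow from $Q_{-x}=Q_x$ and $Q_{2x}=4Q_x$. Apply Theorem A to $\overline{\mathbb M}$. ∎

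In the next lemma, $\widehat V$ is either $V$ or, when $\mathfrak m=0$, an ultrapower of $V$. In the second case inversion and $Q$ extend to $\widehat V$, each $Q_x$ is still additive, and (5) still holds. Ultrapowers are also used in [G], in a different way.

**Lemma 4.2.** *Let $N'\subsetneq N$ be $H$-invariant subgroups of $\widehat V$. Suppose that for all $u\in V^\times$ and $m\in N$, the element $u+m$ is a unit and*
$$(u+m)^{-1}\equiv u^{-1}-Q_u^{-1}m\pmod{N'}. \tag{9}$$
*Then $\overline{\mathbb M}$ is Jordan.*

*Proof.* Let $x,y,x+y\in V^\times$ and $m\in N$. Put $w=x+Q_xy^{-1}$ and $w'=x+m+Q_{x+m}y^{-1}$. All congruences below are modulo $N'$.

By (5) and (9), $w'^{-1}=w^{-1}+n$ with $n\in N$ and $n\equiv(Q_{x+y}^{-1}-Q_x^{-1})m$. Using (9) and (5) again,
$$w'\equiv w-Q_wn\equiv w+(Q_{x+y}-Q_x)Q_y^{-1}m .$$
Hence $(Q_{x+m}-Q_x)y^{-1}\equiv(Q_{x+y}-Q_x-Q_y)Q_y^{-1}m$. Put $a=x^{-1}$ and $b=y^{-1}$, apply $Q_a$, and use (3):
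$$(Q_{a+b}-Q_a-Q_b)m\equiv Q_a(Q_{x+m}-Q_x)\,b .$$

The right side is additive in $b$. Thus every integer relation among the admissible elements $b$ is also satisfied by the operators $Q_{a+b}-Q_a-Q_b$ on $N/N'$. By Lemma 3.1, the action of $Q$ on $N/N'$ is quadratic. Apply Proposition 4.1. ∎

**Proof of Theorem D.**

(1) Choose $i$ with $\mathfrak m_{i+1}\neq\mathfrak m_i$. By (4), congruence (9) holds for $N=\mathfrak m_i$ and $N'=\mathfrak m_{i+1}$.

(2) Suppose $u,m,u+m$ are nonzero. Applying (4) twice, the second time with $u$ and $m$ interchanged, gives
$$(u+m)^{-1}=u^{-1}-Q_u^{-1}m+Q_u^{-1}Q_m(u+m)^{-1}.$$
So $r=|(u+m)^{-1}|$ satisfies $r\le C_u(1+|m|+|m|^2r)$ for a constant $C_u$. Hence $r$ stays bounded as $|m|\to0$, and the last term in the display has size $O(|m|^2)$.

Choose nonzero $m_j$ with $\varepsilon_j=|m_j|\to0$. Let $\widehat V$ be the ultrapower for a nonprincipal ultrafilter on $\mathbb N$. Let $N$ and $N'$ consist of the classes of sequences of size $O(\varepsilon_j)$ and $O(\varepsilon_j^2)$ respectively. These are $H$-invariant subgroups satisfying (9), and $(m_j)\in N\setminus N'$. Apply Lemma 4.2.

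(3) Identify the line from $0$ to $\infty$ with $\mathbb R$, increasing towards $\infty$. For $x\in V^\times$, let $p(x)$ be the point where the end $x$ branches off this line. Normalize so that $p(e)=0$.

The Busemann homomorphism $G_\infty\to\mathbb R$ vanishes on $U_\infty$, since $\alpha_x$ is conjugate in $G_\infty$ to $\alpha_{4x}$. So the fixed set of $\alpha_x$ on the line is $[p(x),\infty)$. This gives $p(-x)=p(x)$, and $p(x+y)\le\max(p(x),p(y))$ when $x+y\ne0$.

The map $\mu_x$ reverses the line and sends $x$ to $-x$, so it acts on the line as the reflection in $p(x)$. Therefore $p(Q_xy)=2p(x)+p(y)$.

If $p$ were identically zero, then $G=\langle U_\infty,\tau\rangle$ would fix a point. Since $p(x^{-1})=-p(x)$, some $x$ has $p(x)<0$, and then $p(Q_x^je)\to-\infty$. Now apply (2) of the theorem with $|x|=\exp p(x)$ and $|0|=0$. ∎

Conversely, every Jordan division ring $J$ is the residue ring of $J[\epsilon]$, where $\epsilon^2=0$. So by Theorem D(1), a Moufang set satisfying (S) is Jordan exactly when it is the quotient of a residually nilpotent local Moufang set satisfying (S) with $\mathfrak m\ne0$.

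## 5. Algebraic Moufang sets

In this section $\mathfrak m=0$ and $Q_0=0$. Then (2) holds for all $x\in V$ and $y\neq0$.

**Lemma 5.1.** *$V$ is an irreducible $H$-module and $\Lambda$ is a field. For nonzero $\lambda\in\Lambda$ and nonzero $x\in V$, we have $(\lambda x)^{-1}=\lambda^{-1}x^{-1}$ and $Q_{\lambda x}=\lambda^2Q_x$.*

*Proof.* Irreducibility is due to Segev and Weiss [SW], and is immediate here. An invariant subgroup containing $y\ne0$ contains $y^{-1}=Q_y^{-1}y$, and then it contains every $2x$ by (2). So $\Lambda$ is a division ring.

Let $y=\lambda x$. We may assume $\lambda\neq-1$. By (5), $Q_{x+y}Q_x^{-1}Q_y=Q_yQ_x^{-1}Q_{x+y}$. Apply both sides to $y^{-1}$ and use (2):
$$\lambda(Q_yx^{-1}+2y+x)=y+2Q_yx^{-1}+\lambda Q_yx^{-1}.$$
Hence $Q_yx^{-1}=\lambda y$, that is, $x^{-1}=\lambda y^{-1}$.

Computing $(\lambda\nu x)^{-1}$ in two ways now shows that $\Lambda$ is commutative. The formula for $Q_{\lambda x}$ follows from (5) applied to $\lambda x$ and $\lambda y$. ∎

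In particular $V$ is a vector space over a prime field. Also $H=1$ if and only if $|V|=3$, by irreducibility and $Q_{2e}=4$.

The following one-variable calculus is close to that in [G, §3].

**Lemma 5.2.** *Let $F\subseteq\Lambda$ be a subfield and let $x\notin Fe$. There is a subspace $K\subseteq V$ carrying a commutative associative $F$-algebra structure, with identity $e$, such that:*

- *$x\in K$, and each $x+t$ with $t\in F$ is invertible in $K$;*
- *$K$ is generated by $x$ and the elements $(x+t)^{-1}$;*
- *$Q_{x+t}$ acts on $K$ as multiplication by $(x+t)^2$.*

*In particular, the powers of $x$ and the inverses $(x+t)^{-1}$ are the same in $K$ as in 𝕄.*

*Proof.* We write $x+t$ for $x+te$. Since $Q_{te}=t^2$, (5) shows that the operators $Q_{x+t}$ commute. Let $\mathcal A$ be the $F$-algebra generated by them and their inverses. The cyclic module $K=\mathcal Ae$ is a quotient algebra of $\mathcal A$.

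Put $\xi=\frac12(Q_{x+e}-Q_x-1)$. By (2), $\xi e=x$ and $\xi x^{-1}=e$. Hence $\xi^2e=\xi Q_xx^{-1}=Q_xe$. Now (2) with $y=te$ gives $Q_{x+t}e=(\xi+t)^2e$. All the assertions follow. ∎

If $\dim_\Lambda V<|\Lambda|$, the elements $(x+t)^{-1}$ for $t\in\Lambda$ are linearly dependent, so $x$ is algebraic. This is Amitsur's cardinality argument. It remains to prove the first sentence of Theorem B.

The idea is to read (2) as a linear difference equation for the function $x\mapsto Q_xb$. In a group algebra of $V$, write $[v]$ for the basis elements and put $\Delta_v=[v]-1$. Let $I$ be the augmentation ideal. Since $\Delta_{x+y}=\Delta_x+[x]\Delta_y$, we have
$$\Delta_{x+y}^2=\Delta_x^2+2[x]\Delta_x\Delta_y+[2x]\Delta_y^2. \tag{10}$$
A *system over $F$* is an $F[V]$-module $L$ together with an $F$-linear map $n:V\to L$ such that
$$\Delta_u\,n(u^{-1})=0\qquad\text{for all units }u .$$

**Proposition 5.3.** *If 𝕄 is algebraic over $F$, then $I^2n(V)=0$ in every system over $F$.*

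*Proof.* From a system we obtain another by letting $v$ act as $[Q_a^{-1}v]$ and replacing $n$ by $nQ_a$. So the elements $b$ that satisfy $I^2n(b)=0$ in all systems form an $H$-invariant subgroup. By irreducibility and (10), it suffices to prove $\Delta_x^2\ell=0$ for all $x$, where $\ell=n(e)$.

By Lemma 5.1, $\Delta_{\lambda u}n(u^{-1})=0$ for all $\lambda\in F$. In particular $Fe$ fixes $\ell$, so we may assume $x\notin Fe$. The algebra $K$ of Lemma 5.2 equals $F[x]$ and has finite dimension $d$.

*Case 1: $F$ is infinite.* Let $y=x+t$ with $t\in F$. By (4),
$$e=(e+y)^{-1}+(e+y^{-1})^{-1}.$$
Hence $\Delta_{e+y}\Delta_{\lambda(e+y^{-1})}\ell=0$ for all $\lambda\in F$. Since $Fe$ fixes $\ell$, this says that $\lambda(x+t)^{-1}$ fixes $\Delta_x\ell$.

By partial fractions, the elements $(x+t)^{-1}$ for $d$ distinct values of $t$ span $K$. So the stabilizer of $\Delta_x\ell$ contains $x$, as required.

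*Case 2: $F$ is finite of characteristic $p$.* Then $K$ is finite, so we may replace $F$ by $\mathbb F_p$ and $K$ by $\mathbb F_p[x]$.

We first show that $K$ is a product of fields. Let $x$ have multiplicative order $p^ar$ with $p\nmid r$, and put $z=x^r$. By (1), $Q_z=Q_x^r$, so the powers of $z$ in 𝕄 are the elements $x^{rj}$. If $z\notin Fe$, then in the algebra that Lemma 5.2 attaches to $z$, the element $z-1$ would be both invertible and nilpotent. So $z\in Fe$, and $z=z^{p^a}=e$. Thus $x$ is a root of a separable polynomial.

The ring homomorphisms $\sigma_1,\dots,\sigma_d:K\to\overline{\mathbb F}_p$ therefore form a basis of $\mathrm{Hom}_{\mathbb F_p}(K,\overline{\mathbb F}_p)$. The values $x_i=\sigma_i(x)$ are distinct.

Let $I_K$ be the augmentation ideal of the group algebra $\mathbb F_p[K]$ of $(K,+)$, and put $L_0=\mathbb F_p[K]\,n(K)$. Since $I_K$ is nilpotent, it suffices to show that $I_K^2L_0/I_K^3L_0=0$. Applying a linear functional on this quotient to $\Delta_u\Delta_vn(b)$ gives a trilinear form on $K$,
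$$\theta(u,v,b)=\sum c_{ijk}\,\sigma_i(u)\sigma_j(v)\sigma_k(b),\qquad c_{ijk}=c_{jik}.$$
We must show that $\theta=0$.

Let $\Gamma\le K^\times$ be generated by the elements $(x+t)^2$, and put
$$E=\Gamma\cdot\big(\{1\}\cup\{x+t:t\in\mathbb F_p\}\big).$$
For $u\in E$, the inverses of $u$ in $K$ and in 𝕄 agree, by Lemma 5.2 and the rule $(Q_ay)^{-1}=Q_a^{-1}y^{-1}$. Hence $\theta(u,v,u^{-1})=0$ for $u\in E$. With $\chi_{ik}=\sigma_i/\sigma_k$, this means that for each $j$,
$$\sum_ic_{iji}+\sum_{i\ne k}c_{ijk}\,\chi_{ik}(u)=0\qquad(u\in E). \tag{11}$$

*Claim: the characters $1$ and $\chi_{ik}$ for $i\ne k$ are linearly independent on $E$.*

By Dedekind's lemma for $\Gamma$, it suffices to treat a family of these characters with a common restriction to $\Gamma$, and to show that its members are independent on $\{1\}\cup\{x+t\}$.

On that set, $\chi_{ik}$ takes the values of $f(t)=(x_i+t)/(x_k+t)$ on $\mathbb P^1(\mathbb F_p)$, where the element $1$ corresponds to $t=\infty$. The trivial character corresponds to $f=1$. Two different functions $f,g$ in this list have degree at most one and equal $1$ at $\infty$. So $f=g$ at no more than two points, and $f=-g$ at no more than two points.

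If the two characters agree on $\Gamma$, then $f=\pm g$ at all $p+1$ points. This forces $p=3$, with each sign occurring twice. After dividing by one member, a family with more than one member therefore consists of pairwise orthogonal vectors in $\{\pm1\}^4$. Each has square length $4\neq0$, so they are independent. This proves the claim.

By (11) and the claim, $c_{ijk}=0$ unless $i=k$. By symmetry, $c_{ijk}=0$ unless $i=j=k$. The constant term of (11) then gives $c_{jjj}=0$. ∎

**Proof of Theorem B.** Call a map *affine* if it is an additive map plus a constant. Let $L$ be the space of all maps $V\to V$ modulo the affine maps. The group $V$ acts by translating the argument, and $\Lambda$ acts on values. Let $n(b)$ be the class of $x\mapsto Q_xb$. By (2), this is a system over $\Lambda$.

By Proposition 5.3, the map
$$x\mapsto Q_{x+y}b+Q_{x-y}b-2Q_xb$$
is affine. It is also even, so it is constant, and its value at $0$ is $2Q_yb$. This is the parallelogram law, and Theorem A applies. ∎

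## 6. Lifting through the radical

We return to local Moufang sets and assume $|\overline V|>3$. Let $k\subseteq\mathrm{End}_H(V)$ be a commutative ring that contains $\frac12$, preserves $\mathfrak m$, and induces a field $F$ on $\overline V$. We first define $Q_x$ for non-units $x$.

**Lemma 6.1.** *$Q$ extends to an even map $V\to\mathrm{End}_k(V)$, with $Q_0=0$, such that (2) holds for all $x\in V$ and $y\in V^\times$.*

*Proof.* Let $b$ be a unit and put $u=b^{-1}$. Define $f_b:V\to V$ by $f_b(x)=Q_xb$ on units, and by
$$f_b(m)=Q_{m+u}b-2m-u\qquad(m\in\mathfrak m). \tag{12}$$
Identity (2) with $x=m-u$ and $y=2u$ gives $Q_{m+u}b=Q_{m-u}b+4m$. It follows that $f_b$ is even, that $f_b(0)=0$, and that $(\Delta_uf_b)(x)=2x+u$ for every $x\in V$. It remains to extend $b\mapsto f_b$ to a $k$-linear map on $V$.

*Claim. Suppose $g=\sum_{i=1}^3\lambda_if_{b_i}$, with $\lambda_i\in k$, vanishes on $V^\times$. Then $g=0$, except possibly when $\overline V$ has characteristic 3 and all $b_i\equiv\pm b_1\pmod{\mathfrak m}$.*

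We choose integer multiples $u_i$ of $b_i^{-1}$ such that no nonempty subsum of $u_1,u_2,u_3$ lies in $\mathfrak m$.

- If the characteristic is not 3, take $u_1=b_1^{-1}$ and $u_2=\pm b_2^{-1}$ with $u_1+u_2\notin\mathfrak m$. At least four nonzero classes are available for $u_3$, and at most three are excluded.
- In characteristic 3, reorder so that $u_1=b_1^{-1}$ and $u_2=b_2^{-1}$ are independent modulo $\mathfrak m$. Then at most one of $\pm b_3^{-1}$ is excluded.

Each $\Delta_{u_i}f_{b_i}$ is affine, so $\Delta_{u_1}\Delta_{u_2}\Delta_{u_3}g=0$. Evaluating at $m\in\mathfrak m$ gives $g(m)=0$. This proves the claim.

Thus $f_{b+c}=f_b+f_c$ for units $b,c,b+c$, except possibly in characteristic 3 with $b\equiv c$. In that case choose a unit $t\not\equiv\pm b$. Then
$$f_{b+c}+f_t=f_{b+c+t}=f_b+f_{c+t}=f_b+f_c+f_t,$$
so the identity holds there too.

For $y\in V$, put $f_y=f_{y+t}-f_t$, where $t$ and $y+t$ are units. For units $y$ this agrees with the old definition. For $y\in\mathfrak m$ it is independent of $t$. Indeed, if $t\not\equiv t'$, then
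$$f_{y+t'}-f_{y+t}=f_{t'-t}=f_{t'}-f_t,$$
and if $t\equiv t'$ we compare both with $-t$.

Given $y,y'$, we can choose $t$ such that $t$, $t+y'$ and $t+y+y'$ are units, because $|\overline V|>3$. Hence $y\mapsto f_y$ is additive.

If $\lambda\in k$ has nonzero image in $F$, apply the claim to $f_{\lambda b}-\lambda f_b+0\cdot f_t$ with $t\not\equiv\pm b$. This gives $f_{\lambda b}=\lambda f_b$. For the remaining $\lambda$, write $\lambda=(\lambda+1)-1$. Finally, put $Q_xy=f_y(x)$. ∎

Now assume the hypotheses of Theorem C(1), with $k$ the ring of scalars. Define systems over $k$ as in Section 5. Say that a system has *level $i$* if $\mathfrak m_i$ acts trivially on $L$ and $n(\mathfrak m_i)=0$.

**Proposition 6.2.** *Every system of finite level satisfies $I^2n(V)=0$.*

*Proof.* We may assume $L=k[V]\,n(V)$. A system of level 1 is then a system over $F$ for $\overline{\mathbb M}$, and Proposition 5.3 applies.

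Assume the result for level $i$, and let $(L,n)$ have level $i+1$. Put $L'=k[V]\,n(\mathfrak m_i)$. Let $u$ be a unit, let $m\in\mathfrak m_i$, and put $c=n(Q_u^{-1}m)$. By (4), $n((u+m)^{-1})=n(u^{-1})-c$. This element is fixed by $u+m$, and $n(u^{-1})$ is fixed by $u$. Hence
$$\Delta_m\,n(u^{-1})=\Delta_{u+m}\,c. \tag{13}$$

Applying $\Delta_u$ shows that $u+m$ fixes $\Delta_uc$. Replacing $m$ by $2m$ shows that $u+2m$ fixes it as well. So $u=2(u+m)-(u+2m)$ fixes it. Since $Q_u$ permutes $\mathfrak m_i$, we obtain $\Delta_u^2L'=0$ for every unit $u$.

For units $u,v$, one of $u\pm v$ is a unit, so (10) gives $\Delta_u\Delta_vL'=0$. Therefore $I^2L'=0$.

By (13), $\Delta_mL\subseteq IL'$ for all $m\in\mathfrak m_i$. This has two consequences.

- $I\Delta_mL=0$ for all $m\in\mathfrak m_i$.
- $L/L'$ has level $i$. So $I^2L\subseteq L'$ by induction, and hence $I^4L=0$.

Let $\theta(x,y,b)$ be the class of $\Delta_x\Delta_yn(b)$ in $I^2L/I^3L$. It is symmetric and biadditive in $x,y$, and $k$-linear in $b$. It vanishes if any argument lies in $\mathfrak m_i$, and $\theta(u,y,u^{-1})=0$ for all units $u$. Consequently
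$$n''(b)=\big(x\mapsto\theta(x,x,b)\big)$$
defines a system of level $i$ on the module of all maps $V/\mathfrak m_i\to I^2L/I^3L$.

By induction, $0=\Delta_x\Delta_yn''(b)=2\theta(x,y,b)$. So $I^2L=I^3L=I^4L=0$. ∎

**Proof of Theorem C(1).** By (4), inversion of units respects congruence modulo $\mathfrak m_i$. By (5), (12) and additivity in $b$, the class of $Q_xb$ modulo $\mathfrak m_i$ depends only on the classes of $x$ and $b$.

Put $V_i=V/\mathfrak m_i$. Let $L$ be the module of maps $V_i\to V_i$ modulo the affine maps, and let $n(b)$ be the class of $x\mapsto Q_xb$. By Lemma 6.1, this is a system of level $i$.

Proposition 6.2 and the evenness argument in the proof of Theorem B give the parallelogram law modulo $\mathfrak m_i$. Since $\bigcap\mathfrak m_i=0$, the law holds in $V$. Apply Theorem A. ∎

## 7. The finite case

**Proof of Theorem C(2).** Let $p$ be the characteristic of $\overline V$, and let $k$ be the image of $\mathbb Z[\frac12]$ in $\mathrm{End}(V)$. Then $F=\mathbb F_p$, and $\overline{\mathbb M}$ is algebraic over $F$. By part (1), it suffices to show that 𝕄 is residually nilpotent.

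First, $V$ is a $p$-group. For a unit $x$, Lemma 6.1 and induction on $j$ give $Q_{jx}x^{-1}=j^2x$. If $p\nmid j$, then $jx$ is a unit and $x^{-1}=j(jx)^{-1}$. So multiplication by $j$ is injective on units. If $jm=0$, then $m\in\mathfrak m$ and $j(e+m)=je$, which forces $m=0$. Thus $V$ and $U_0$ are $p$-groups.

The stabilizer in $G$ of the class $\mathfrak m$ acts transitively on $\mathfrak m$ and contains the translations by $\mathfrak m$. Choose a maximal chain of blocks of imprimitivity containing $0$,
$$\mathfrak m=\mathfrak m_1\supsetneq\mathfrak m_2\supsetneq\dots\supsetneq\mathfrak m_r=\{0\}.$$
Each $\mathfrak m_i$ is a subgroup, because it is a block for the translations. It is invariant under the point stabilizer $G_0$, and hence under $H$.

Let $Y$ be the permutation group induced on $\mathfrak m_i/\mathfrak m_{i+1}$ by the stabilizer of $\mathfrak m_i$. It is primitive of $p$-power degree. Translations by $\mathfrak m_{i+1}$ act trivially, so the point stabilizer $Y_0$ is the image of $G_0$. The image $U$ of $U_0$ is therefore a normal $p$-subgroup of $Y_0$.

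Let $P$ be a Sylow $p$-subgroup of $Y$ containing $U$. Since $Y_0$ has $p$-power index, $Y=Y_0P$. So all conjugates of $U$ lie in $P$, and $U\le O_p(Y)$.

In a primitive group, a nontrivial normal $p$-subgroup has transitive centre and is therefore regular. Since $U$ fixes a point, $U=1$. Thus $U_0$ acts trivially on each $\mathfrak m_i/\mathfrak m_{i+1}$, as required. ∎

**Corollary.** *The finite special local Moufang sets with abelian root groups of odd order and proper quotient are exactly the $\mathbb M(J)$, where $J$ is a finite local Jordan ring of odd order with $|J/\mathrm{Rad}\,J|>3$.*

**Remark.** In contrast with Segev's theorem, "special" cannot be omitted here. Let $q>3$ be odd, let $X$ be the set of affine lines in $\mathbb F_q^2$, and let $\sim$ be parallelism. For a line $\ell$ with direction vector $v$, let $U_\ell$ consist of the maps $z\mapsto z+f(z)v$, where $f$ is an $\mathbb F_q$-affine function that is constant on $\ell$.

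This is a local Moufang set with $G=\mathbb F_q^2\rtimes\mathrm{SL}_2(q)$. Its root groups are abelian of order $q^2$, and its quotient is the projective line over $\mathbb F_q$. A μ-map interchanges two directions, so its linear part has order 4. The μ-maps are therefore not involutions, and this local Moufang set is not special.
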